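\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathbf A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Diagonal periods of Yoshida liftings of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ocherer, Furusawa and Schulze-Pillot expressed the square of the diagonal period of a Yoshida lifting of square free level by two central values of triple product $L$-functions. We remove the condition on the level. For four newforms with arbitrary ramification we specify a Yoshida lifting and a pair of elliptic modular forms for which such a formula holds, and we determine the constant. We also prove that the central values are detected in the least principal level in which the representations occur, by a lower bound for the periods whose local factors are optimal.
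\end{abstract}
\maketitle

\section*{Introduction}

Gross and Prasad \cite{GP} conjectured that the period of a cusp form on $\SO(n+1)\times\SO(n)$ along $\SO(n)$ is governed by a central $L$-value. For $n=4$ the period is the Petersson product of a Siegel cusp form $F$ of degree $2$, restricted to a product of two half planes, with a product $f_1\otimes f_2$ of elliptic cusp forms. B\"ocherer, Furusawa and Schulze-Pillot \cite[Theorem 2.4]{BFS} computed it when $F$ is a Yoshida lifting of two newforms $h_1,h_2$ and all four elliptic forms are new of the same square free level. Its square is
\[
\frac{c}{\la h_1,h_1\ra\la h_2,h_2\ra}\,
L(\tfrac12,h_1\times f_1\times f_2)\,L(\tfrac12,h_2\times f_1\times f_2),
\]
where $c\neq0$ depends on the weights and the level.

Ichino and Ikeda \cite{II} later refined the conjecture, and Gan and Ichino \cite{GI} proved the refinement for Yoshida liftings. Their formula allows any level, but at each bad prime it contains an unevaluated integral of matrix coefficients. By Waldspurger \cite{W}, this integral is nonzero for some vector as soon as an invariant linear form exists. For a theorem like that of \cite{BFS} one has to name such a vector and compute its integral. As far as we know, this has not been done for general ramification. The difficulty is familiar from trilinear forms on $\GL_2$, where new vectors may fail \cite{DN} and where lower bounds for the local integrals are needed in \cite{MV,HMN}. Some ramified cases of the analogous problem for Fourier--Jacobi periods are treated in \cite{PPSS}.

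Our first result, Theorem \ref{main}, solves this problem for all levels. The four levels are independent of each other, the prime $2$ is allowed, and $f_1,f_2$ may have mutually inverse characters. We construct a Yoshida lifting $F$ and forms $f_i^*$ in the representations generated by the $f_i$. The normalized square of their period is the expected quotient of $L$-values times a positive rational number given in closed form.

These vectors may have large level, and one would like to know the least level in which the period detects the $L$-values. Theorem \ref{minimal} answers this. If the relevant representations have any nonzero vectors of principal level $N$, then the sum of the squared periods over orthonormal bases of level $N$ is at least
\begin{equation}\label{LN}
\cL_N=\frac{72\,\zeta^{(N)}(2)\zeta^{(N)}(4)}{(k_1-1)(k_2-1)}\cdot
\frac{L^{(N)}(\frac12,h_1\times f_1\times f_2)\,L^{(N)}(\frac12,h_2\times f_1\times f_2)}
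{L^{(N)}(1,h_1\times h_2)\prod_{i=1}^2L^{(N)}(1,h_i,\Ad)L^{(N)}(1,f_i,\Ad)} .
\end{equation}
Here $k_i$ is the weight of $f_i$, and $(N)$ means that the factors at $\infty$ and at $p\mid N$ are omitted. The underlying local inequality is sharp. We derive it from an exact formula for $\cL_N$, in which six congruence subgroups occur at each prime with coefficients independent of the representations.

The tools come from several sources. For principal series we use Howe vectors \cite{Rod,Ba} together with vectors of small support, in the spirit of \cite{MV}. In the other cases we use the groups of Schneider and Stuhler \cite{SS} and the alternating sums of projections of Meyer and Solleveld \cite{MS} (see also \cite{BKV}), but we sum over the building of the smaller group.

For Siegel eigenforms that are not liftings we prove no period formula. Our local results apply to them in the tempered case, but the global input would be the Ichino--Ikeda conjecture itself, for which a trace formula approach is developed in \cite{MW}.

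\section{Yoshida liftings and the formula of Gan and Ichino}

Let $V=V_1\perp V_2$ be a symplectic space over $\Q$, where $V_i$ has a basis $x_i,y_i$ with $(x_i,y_i)=1$. Put $G=\mathrm{GSp}(V)$, $H_i=\SL(V_i)$ and
\[
H=\{(g_1,g_2)\in\GL(V_1)\times\GL(V_2):\det g_1=\det g_2\},
\]
and let $Z$ be the group of scalars. Then $H/Z\subset G/Z$ is the split pair $\SO(4)\subset\SO(5)$. We write $K(N)$ for the principal congruence subgroup of level $N$ in $G(\hat\Z)$. All adelic quotients, taken modulo scalars, are given volume $1$.

Let $h_1\neq h_2$ be normalized newforms of trivial character and weights $l_1\ge l_2$. Let $f_1,f_2$ be newforms of weights $k_1,k_2$ with mutually inverse characters. The levels are arbitrary. We assume that
\begin{gather}
|k_1-k_2|<l_2\le l_1<k_1+k_2,\label{weights}\\
\epsilon_p(\tfrac12,h_1\times f_1\times f_2)=\epsilon_p(\tfrac12,h_2\times f_1\times f_2)=:\epsilon_p
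\ \text{ for all }p,\qquad \prod_p\epsilon_p=-1.\label{signs}
\end{gather}
For a common square free level, (\ref{signs}) is the condition on Atkin--Lehner eigenvalues in \cite{BFS}.

Let $D$ be the definite quaternion algebra ramified at the primes with $\epsilon_p=-1$. All four forms are square integrable at these primes \cite{Pr1}, so they transfer to $D^\times$. The theta lifts of the forms on $D_\A^\times\times D_\A^\times$ belonging to $h_1,h_2$ span a nonzero irreducible cuspidal representation $\pi$ of $G(\A)/Z(\A)$ \cite{Rob,GI}. We call its elements Yoshida liftings. Each local component is tempered, and $\pi_p$ is generic if $D$ splits at $p$ \cite{GT}.

Let $\tau=\tau_1\boxtimes\tau_2$ be the unitary representation of $\GL_2(\A)^2$ generated by $f_1\otimes f_2$. The period is
\[
P(F,f)=\int_{Z(\A)H(\Q)\backslash H(\A)}F(g)\overline{f(g)}\,dg\qquad(F\in\pi,\ f\in\tau).
\]

We recall the local facts that we need. The restriction of $\tau_p$ to $H(\Q_p)$ is a finite sum of inequivalent irreducible representations, which form an $L$-packet. The local Gross--Prasad conjecture is known in this case (\cite{Pr2,W}, with the packets of \cite{GT,CG}). By (\ref{signs}) and the choice of $D$ it gives
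\begin{equation}\label{multone}
\dim\mathrm{Hom}_{H(\Q_p)}(\pi_p,\tau_p)=1 .
\end{equation}
We denote by $\sigma_p\subset\tau_p$ the irreducible summand onto which $\pi_p$ maps.

Normalize the measure on $H(\Q_p)/Z(\Q_p)$ so that the image of $H(\Z_p)$ has volume $1$. The integral below converges absolutely and is semidefinite \cite[Proposition 1.1]{II}, and it is not identically zero (\cite{W}, \cite[Theorem 6.4.1]{SV}). Hence there is a nonzero invariant linear form $\ell_p$ on $\pi_p\otimes\bar\tau_p$, factoring through $\pi_p\otimes\bar\sigma_p$, such that
\begin{equation}\label{alpha}
\alpha_p(w,w'):=\int_{H(\Q_p)/Z(\Q_p)}\la gw,w'\ra\,dg=\ell_p(w)\overline{\ell_p(w')}.
\end{equation}
We define $\alpha_\infty$ by the same integral, for the measure that makes the product of the local measures the Tamagawa measure. Let $u_\infty\in\tau_\infty$ be a holomorphic unit vector of weight $(k_1,k_2)$.

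\begin{lemma}\label{arch}
Up to a scalar, $\pi_\infty$ contains exactly one unit vector $v_\infty$ of weight $(k_1,k_2)$ that is killed by the lowering operators of $H_1$ and $H_2$. One has
\[
\alpha_\infty(v_\infty\otimes\bar u_\infty,v_\infty\otimes\bar u_\infty)=\frac{576}{(k_1-1)(k_2-1)}.
\]
\end{lemma}

\begin{proof}
The holomorphic half of $\pi_\infty$ has lowest type $\det^\kappa\otimes\mathrm{Sym}^{l_2-2}$, with $\kappa=2+(l_1-l_2)/2$. It is a discrete series or a limit of discrete series, so it is the tensor product of this type with the symmetric algebra on three vectors of weights $(2,0),(1,1),(0,2)$. Being unitary, it is under $H_1\times H_2$ the direct sum of the modules with lowest weights
\[
(\kappa+a+\gamma,\ \kappa+b+\gamma),\qquad a,b,\gamma\ge0,\quad a+b=l_2-2 .
\]
These are distinct, and (\ref{weights}) says that $(k_1,k_2)$ is among them.

The integrand of $\alpha_\infty$ vanishes off the identity component, and on it equals $|\la gu_\infty,u_\infty\ra|^2$. This is a function on the product of two half planes, with integral $(4\boldsymbol\pi)^2/((k_1-1)(k_2-1))$ for the hyperbolic measure. Our measure induces $\lambda$ times the hyperbolic measure for some $\lambda$. The Tamagawa number is $2$, and the central element $(1,-1)$ of $\SL_2(\Z)^2/\pm1$ acts trivially. Thus $2=\frac12\lambda(\boldsymbol\pi/3)^2$ and $\lambda=36/\boldsymbol\pi^2$.
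\end{proof}

The choice of $v_\infty$ takes the place of the differential operators in \cite{BFS}. If $F$ and $f$ have archimedean components $v_\infty$ and $u_\infty$, both restrict to holomorphic forms of weight $(k_1,k_2)$, and $P(F,f)$ is their Petersson product. From now on all forms have these archimedean components.

\begin{proposition}[Gan--Ichino]\label{GIprop}
Let $N$ be divisible by every prime that divides one of the four levels. Let $F=\otimes v_p\in\pi$ and $f=\otimes u_p\in\tau$ be products of unit vectors, spherical for $p\nmid N$. Then
\[
|P(F,f)|^2=\cL_N\prod_{p\mid N}|\ell_p(v_p\otimes\bar u_p)|^2 .
\]
\end{proposition}

\begin{proof}
Let $\sigma_\infty$ be the summand of $\tau_\infty|_{H(\R)}$ containing $u_\infty$, and put $\sigma=\otimes_{p\le\infty}\sigma_p$. For $p\nmid N$ the spherical vector lies in $\sigma_p$, since its local integral is nonzero \cite[Theorem 1.2]{II}. By (\ref{multone}) and the decomposition in Lemma \ref{arch}, $\sigma$ is the only summand of $\tau|_{H(\A)}$ that can have a nonzero period. Both sides are homogeneous in $f$ and depend only on its projection to $\sigma$, so we may assume $f\in\sigma$.

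Let $\mathfrak X$ be the group of quadratic characters $\omega$ with $\tau_i\otimes\omega\cong\tau_i$ for both $i$. It acts on $\tau$ through multiplication by $\omega(\det g_1/\det g_2)$, commuting with $H(\A)$. Fourier inversion on $\A^\times/\Q^\times\A^{\times2}$ gives
\[
\|f|_H\|^2=\sum_{\omega\in\mathfrak X}\la\omega f,f\ra .
\]

If $\mathfrak X$ acts trivially on $\sigma$, then $\|f|_H\|^2=|\mathfrak X|$. In this case \cite[Theorem 1.1]{GI}, combined with the unramified computation \cite[Theorem 1.2]{II}, states that
\[
\frac{|P(F,f)|^2}{\|F\|^2\,\|f|_H\|^2}
=\frac{\zeta^{(N)}(2)\zeta^{(N)}(4)}{8\,|\mathfrak X|}\,
\frac{L^{(N)}(\frac12,\pi\times\bar\sigma)}{L^{(N)}(1,\pi,\Ad)L^{(N)}(1,\sigma,\Ad)}
\prod_{p\mid N\infty}\alpha_p(v_p\otimes\bar u_p,v_p\otimes\bar u_p).
\]
(The left side is the same for Tamagawa measures, since both Tamagawa numbers are $2$.) Factoring the $L$-functions and inserting Lemma \ref{arch} gives the assertion.

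Otherwise $P$ vanishes identically, and we must show $\cL_N=0$. By the seesaw identity \cite{BFS,GI} and Shimizu's theorem \cite{Sh}, every product of a trilinear period on $D_\A^\times$ for $(h_1,\bar f_1,\bar f_2)$ with one for $(h_2,\bar f_1,\bar f_2)$ is a linear combination of values of $P$. So one of the two trilinear periods vanishes identically. Since $D$ is the algebra prescribed by the root numbers, the corresponding central value is zero \cite{HK}.
\end{proof}

\section{Test vectors and their periods}

We fix a prime $p$, drop it from the notation, and write $G,H,\dots$ for the groups of $\Q_p$-points. For an integer $m\ge1$ let $K$ be the principal congruence subgroup of level $p^m$ in $G(\Z_p)$, and put $K'=K\cap H$.

Suppose first that one of $\tau_1,\tau_2$ is a principal series. Interchanging $V_1$ and $V_2$, we may assume that $\tau_1$ is unitarily induced from the upper triangular group $B_1$. Then $\epsilon_p=1$, so $\pi$ is generic. Let $\psi$ be a character of $\Q_p$ with kernel $\Z_p$. For matrices in the basis $x_1,x_2,y_2,y_1$, the formula
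\[
\chi(k)=\psi\bigl(p^{-2m}(k_{12}+k_{23})\bigr)
\]
defines a character of $K$. Let $K_i$ be the principal congruence subgroup of level $p^m$ in $\GL(V_i)$.

\begin{lemma}\label{principal}
For all large $m$ there are unit vectors $v\in\pi$ and $u_i\in\tau_i$ such that
\begin{itemize}
\item[a)] $kv=\chi(k)v$ for $k\in K$,
\item[b)] $u_1$ is fixed by $K_1$ and supported on $B_1K_1$,
\item[c)] $ku_2=\psi(p^{-2m}k_{12})u_2$ for $k\in K_2$.
\end{itemize}
Condition {\rm a)} determines $v$ up to a scalar. With $u=u_1\otimes u_2$ one has
\[
|\ell(v\otimes\bar u)|^2=|\SL_2(\Z/p^m\Z)|^{-2}.
\]
\end{lemma}

\begin{proof}
Let $v_0\in\pi$ be a vector on which the Whittaker functional for $n\mapsto\psi(n_{12}+n_{23})$ is nonzero, and let $m$ be so large that $K$ fixes $v_0$. Put $\delta=\diag(p^{-3m},p^{-m},p^m,p^{3m})$. The group $\delta K\delta^{-1}$ is the product of its upper unipotent part and its lower triangular part, and the latter lies in $K$. Hence projecting $v_0$ to the character $k\mapsto\psi(k_{12}+k_{23})$ of $\delta K\delta^{-1}$ does not change the value of the Whittaker functional. Applying $\delta^{-1}$ to the projection gives $v$. The same argument gives $u_2$, and $u_1$ exists once the inducing characters are trivial on $1+p^m\Z_p$.

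Let $v,v'$ satisfy a), and put $\phi(g)=\la gv,v'\ra\overline{\la gu,u\ra}$ for $g\in H$. This function is invariant on both sides under $ZK'$. We claim that it is supported on $ZK'$. Let $\phi(g)\ne0$ and $\nu=\det g_1$. Then
\begin{equation}\label{intertwine}
\chi(gkg^{-1})=\chi(k)\quad\text{for }k\in K\cap g^{-1}Kg,
\end{equation}
and $g_2$ satisfies the same condition for the character in c). By b) we have $g_1\in K_1B_1K_1$, so after changing $g$ in its double coset we may assume $g_1x_1=x_1$.

For $\xi\in V_1$ and $\eta\in V_2$ the map
\[
n(\xi,\eta):w\mapsto w+(\xi,w)\eta+(\eta,w)\xi
\]
is symplectic, and $gn(\xi,\eta)g^{-1}=n(g_1\xi,\nu^{-1}g_2\eta)$. It lies in $K$ exactly when the coordinates of $\xi\otimes\eta$ lie in $p^m\Z_p$, and then $\chi$ has the value $\psi(p^{-2m}(\xi,y_1)(\eta,x_2))$ on it. Put $M=\Z_px_2+\Z_py_2$. Apply (\ref{intertwine}) to $n(x_1,\eta)$ with $\eta\in p^m(M\cap\nu g_2^{-1}M)$. Passing to dual lattices gives
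\[
x_2-g_2^{-1}x_2\in p^m(M+g_2^{-1}M).
\]
So $g_2$ maps some vector of $x_2+p^mM$ into $x_2+p^mM$. Multiplying on both sides by elements of $H_2\cap K$, we may assume $g_2x_2=x_2$. Thus $g_i=\left(\begin{smallmatrix}1&b_i\\0&\nu\end{smallmatrix}\right)$ for $i=1,2$.

The condition on $g_2$, applied to upper unipotent matrices, gives $\nu\in1+p^m\Z_p$, and we may assume $\nu=1$. Applied to $\diag(1+t,1)$, it says that $tb_2\in p^{2m}\Z_p$ whenever $t,tb_2\in p^m\Z_p$. Hence $b_2\in p^m\Z_p$, and we may assume $g_2=1$. Finally (\ref{intertwine}) for $n(y_1,ty_2)$ gives $b_1\in p^m\Z_p$ in the same way. This proves the claim.

The volume of $ZK'/Z$ is $|\SL_2(\Z/p^m\Z)|^{-2}$, so
\[
\ell(v\otimes\bar u)\overline{\ell(v'\otimes\bar u)}=|\SL_2(\Z/p^m\Z)|^{-2}\la v,v'\ra .
\]
This gives the value. The left side is a form of rank at most one, which gives the uniqueness of $v$.
\end{proof}

For the remaining cases, and for Section 3, we need the building $\cB=\cT_1\times\cT_2$ of $H$, where $\cT_i$ is the tree of $H_i$. We regard the points of $\cT_i$ as self-dual additive norms on $V_i$. A point $z\in\cB$ then defines a norm $w_z$ on $V$, the minimum of its two components. On the standard apartment $\R^2$ we use the coordinates $z=(s_1,s_2)$ for which $w_z(x_i)=s_i/2$ and $w_z(y_i)=-s_i/2$. The vertices are the integral points.

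Call a vertex of $\cB$ even or odd according to the parity of its combinatorial distance from $(0,0)$. Cut each square along the diagonal joining its even corners. This gives an $H$-invariant triangulation, whose open simplices we call cells. Put
\[
U_z=\{g\in G: w_z(g\xi-\xi)>w_z(\xi)+m-1\ \text{ for all }\xi\ne0\}.
\]
For $z\in\R^2$ and basis vectors $\beta,\beta'$, the condition is that the coefficient of $\beta$ in $(g-1)\beta'$ has valuation at least
\begin{equation}\label{entries}
m+\lfloor w_z(\beta')-w_z(\beta)\rfloor .
\end{equation}
In particular $U_{(0,0)}=K$. Let $H_{i,z}^+$ be the intersection of $H_i$ with the group $U_z$ formed with $m=1$. It fixes $z$, so it normalizes $U_z$. For $J\subset\{1,2\}$ put $U_z^J=U_z\prod_{i\in J}H^+_{i,z}$. These groups are compact and open, depend only on the cell containing $z$, and are permuted by $H$ according to its action on $\cB$.

\begin{lemma}\label{path}
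Let $e_z$ be the operator of averaging over $U_z^J$ in a unitary representation of $G$, or over $U_z\cap H$ in a unitary representation of $H$. Write $e_C=e_z$ for $z$ in the cell $C$. Then
\begin{equation}\label{relations}
e_Ce_{C'}=e_{C'}\ \text{ if $C$ is a face of $C'$},\qquad
e_ae_ze_b=e_ae_b\ \text{ if } z\in[a,b].
\end{equation}
\end{lemma}

\begin{proof}
The first relation follows from (\ref{entries}). For the second we may assume $a,b\in\R^2$. Order the basis so that $w_b-w_a$ is nonincreasing and $x_i\leftrightarrow y_i$ reverses the order. By Gauss elimination, any $g\in U_z$ is a product $g^-g^+$ of a lower unipotent and an upper triangular matrix, both satisfying the bounds (\ref{entries}) at $z$. The factorization is unique, so the factors lie in $G$, and they lie in $H$ or $H_i$ if $g$ does. The bounds below the diagonal become weaker as $z$ moves towards $a$, and those above it as $z$ moves towards $b$. Hence $g^-\in U_a$ and $g^+\in U_b$.

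Factor $t\in\prod_JH_{i,z}^+$ in the same way. Then $tU_z=t^-U_zt^+\subset U_a^JU_b^J$. So in each family the group at $z$ is contained in the product of the groups at $a$ and $b$, and the relation follows.
\end{proof}

The next lemma is a variant of the support projection formula of \cite{MS}. Let $\Sigma\subset\cB$ be a closed convex set whose nonempty intersections with the cells form a triangulation of $\Sigma$. We call these intersections the cells of $\Sigma$.

\begin{lemma}\label{cancel}
Let $(e_C)$ be orthogonal projections satisfying {\rm(\ref{relations})}, and let $b\in\Sigma$. The cells of $\Sigma$ can be divided into finite classes so that $\sum(-1)^{\dim C}e_Ce_b$ equals $e_b$ over one class and $0$ over every other. If $\Sigma$ is compact, then
\[
e_\Sigma:=\sum_{C\subset\Sigma}(-1)^{\dim C}e_C
\]
is the orthogonal projection onto the sum of the images of the $e_C$ with $C\subset\Sigma$.
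\end{lemma}

\begin{proof}
For a cell $C$ and $a\in C$, let $C^b$ be the cell containing the points of $(a,b]$ close to $a$. If $b\in C$, put $C^b=C$. This does not depend on $a$: in an apartment containing $C$ and $b$, it is determined by the position of $b$ relative to the walls through $C$. By (\ref{relations}) we have $e_Ce_b=e_Ce_{C^b}e_b=e_{C^b}e_b$.

We group the cells according to $C'=C^b$. In an apartment containing $C'$ and $b$, the point $b$ lies in the affine span of $C'$. Let $I$ be the set of vertices of $C'$ at which the barycentric coordinate of $b$ is $\le0$. It is a proper subset, since the coordinates add up to $1$. The class of $C'$ consists of the faces whose vertex set contains $I$. The sum of their signs is $0$ if $I\neq\emptyset$. It is $1$ if $I=\emptyset$, that is, if $b\in C'$.

For compact $\Sigma$ it follows that $e_\Sigma$ is the identity on the sum of the images. It is also self-adjoint and takes its values in this sum.
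\end{proof}

Now let $\tau_1$ and $\tau_2$ be square integrable, and let $d(\sigma)$ be the formal degree of $\sigma$. Suppose that the components of $g\in H$ move the base points of the two trees by distances $n\ge n'$, in either order. Since $\pi$ is tempered \cite{CHH},
\begin{equation}\label{decay}
\la gv,v'\ra=O\bigl((1+n)^A\,p^{-n-n'/2}\bigr)\qquad(v,v'\in\pi)
\end{equation}
for some $A$. The set of these $g$ has volume $O(p^{n+n'})$, so the coefficients of $\pi$ are square integrable on $H/Z$. By Godement's theorem and the orthogonality relations \cite[13.8.6, 14.3]{Dix}, only the $\sigma$-isotypic part of the Hilbert completion $\hat\pi$ contributes to (\ref{alpha}). In view of (\ref{multone}), there is therefore an isometric $H$-map $\iota:\sigma\to\hat\pi$, unique up to a scalar, and
\begin{equation}\label{iota}
|\ell(v\otimes\bar u)|^2=d(\sigma)^{-1}|\la v,\iota u\ra|^2\qquad(v\in\pi,\ u\in\sigma).
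\end{equation}
If a factor $\tau_i$ is special, $\iota u$ need not be smooth and so need not belong to a modular form. We shall truncate it in such a way that the part of the norm which is lost does not depend on $\pi$.

Let $J$ be the set of $i$ for which $\tau_i$ is special. For $i\in J$ we realize $\tau_i|_{H_i}$ in the square summable flows on $\cT_i$, that is, alternating functions on oriented edges whose sum at each vertex is zero. Let $c$ be the flow that is $1$ along the path $-1,0,1,2$, vanishes on the other branches at $0$ and $1$, and divides evenly at $-1$, at $2$ and at all vertices beyond them. Then
\[
\|c\|^2=3+2\sum_{n\ge1}p^{-n},\qquad \theta:=\frac{2}{\|c\|^2}=\frac{2p-2}{3p-1}.
\]
Choose a unit vector $u=u_1\otimes u_2\in\sigma$ with $u_i=c/\|c\|$ for $i\in J$. If $J\ne\emptyset$ then $\sigma=\tau$, so a supercuspidal component $u_i$ is arbitrary. If $J=\emptyset$, pure tensors in $\sigma$ exist because $\tau|_{H_1\times H_2}$ is multiplicity free.

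Order the vertices of $\R^2$ first by $s_2$ and then by $s_1$. Define a set $\cR$ of cells as follows.
\begin{itemize}
\item If $J=\emptyset$, it consists of all cells.
\item If $J=\{2\}$, it consists of the cells in $\cT_1\times[0,2)$. The case $J=\{1\}$ is symmetric.
\item If $J=\{1,2\}$, it consists of the cells of $\R^2$ whose least vertex lies in $\{0,1\}^2$.
\end{itemize}
With $e_C$ denoting the average over $U_C^J$, put
\begin{equation}\label{vdef}
v=\sum_{C\in\cR}(-1)^{\dim C}e_C\,\iota u .
\end{equation}

\begin{lemma}\label{discrete}
The sum {\rm(\ref{vdef})} has only finitely many nonzero terms, so $v\in\pi$. For all large $m$ one has $v\neq0$ and
\[
\frac{|\ell(v\otimes\bar u)|^2}{\|v\|^2}=\frac{\theta^{|J|}}{d(\sigma)} .
\]
\end{lemma}

\begin{proof}
Put $\xi=\iota u$, and let $C^{(i)}$ be the projection of $C$ to $\cT_i$, which is a vertex or an open edge. If $\tau_i$ is supercuspidal, the average of $u_i$ over $U_C\cap H_i$ vanishes for $C^{(i)}$ outside a bounded set. Then $e_C\xi=0$, which proves the finiteness.

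We show next that $v$ is the image of $\xi$ under an orthogonal projection. Let $T_i\subset\cT_i$ be large finite subtrees. For $J=\emptyset$ the projection is $e_{T_1\times T_2}$, and for $J=\{2\}$ it is $e_{T_1\times[0,2]}-e_{T_1\times\{2\}}$, by Lemma \ref{cancel}.

Let $J=\{1,2\}$. For a vertex $a\in\R^2$ let $Q_a$ be the alternating sum of the $e_C$ over the cells of $\R^2$ with least vertex $a$. Apart from $a$, these cells form a fan of edges and triangles, of angle $135^\circ$ if $a$ is even and $90^\circ$ if $a$ is odd. Let $I$ be a short segment crossing the fan from its first to its last edge. Then $Q_a=e_a-e_I$. By Lemma \ref{cancel}, this is the projection onto the vectors in the image of $e_a$ that are killed by $e_C$ for every edge $C$ of the fan. If $b>a$, the segment from $a$ to $b$ starts in a cell whose closure contains an edge of the fan. Hence $Q_ae_b=0$ by (\ref{relations}). The $Q_a$ are therefore mutually orthogonal, and their sum over $a\in\{0,1\}^2$ is the required projection.

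In all cases we obtain
\begin{equation}\label{partial}
\|v\|^2=\la v,\xi\ra=\sum_{C\in\cR}(-1)^{\dim C}\|e_C\xi\|^2 .
\end{equation}
We compare this with the sum over all cells. Let $H_J=\prod_{i\in J}H_i$. For $i\in J$, a flow fixed by $H^+_{i,C}$ is determined by its values on the edges whose closure contains $C^{(i)}$, and averaging over $H_{i,C}^+$ does not change these values. The fixed flows form an irreducible module for the stabilizer of $C^{(i)}$ in $H_i$. It is a line if $C^{(i)}$ is an edge, and the Steinberg module of $\SL_2(\mathbf F_p)$ if $C^{(i)}$ is a vertex. By Schur's lemma,
\[
\|e_C\xi\|^2=r_C\prod_{i\in J}\mu(C^{(i)}),\qquad
\mu(s)=\|c\|^{-2}\sum_{\bar e\supset s}|c(e)|^2,
\]
where $e$ runs over unoriented edges and $r_C$ depends only on the $H_J$-orbit of $C$. Only finitely many orbits contribute.

The sum of $\mu$ over each of the three $H_i$-orbits of vertices and edges is $1$. So the sum of $\|e_C\xi\|^2$ over an $H_J$-orbit is $r_C$. For $C\in\cR$ and $i\in J$, the cell $C^{(i)}$ lies in the interval $(-1,2)$. There $\mu$ equals $\theta$ on vertices and $\theta/2$ on edges. If $j$ of the $C^{(i)}$ with $i\in J$ are edges, the orbit of $C$ meets $\cR$ in $2^j$ cells, since in the directions $i\in J$ the set $\cR$ represents the cells of the apartment modulo translation by $2$. The part of the orbit in $\cR$ thus contributes $\theta^{|J|}r_C$, and
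\begin{equation}\label{total}
\|v\|^2=\theta^{|J|}\sum_{C\subset\cB}(-1)^{\dim C}\|e_C\xi\|^2,
\end{equation}
with absolute convergence.

Exhaust $\cB$ by products of finite subtrees. By Lemma \ref{cancel}, the last sum is $\|E\xi\|^2$, where $E$ projects onto the closure of $\sum_Ce_C\hat\pi$. As $E$ commutes with $H$ and $\iota$ is unique, $E\iota$ is $\iota$ or $0$. Take $u'\ne0$ in $\sigma$ fixed by $\prod_JH^+_{i,(0,0)}$. Then $e_{(0,0)}\iota u'$ is the average of $\iota u'$ over $K$, which tends to $\iota u'$ as $m\to\infty$. So $E\iota=\iota$ for large $m$, and (\ref{total}) gives $\|v\|^2=\theta^{|J|}$. The lemma follows from (\ref{iota}) and (\ref{partial}).
\end{proof}

We return to the global situation.

\begin{theorem}\label{main}
Let $h_1,h_2,f_1,f_2$ be newforms of arbitrary levels as in Section 1, satisfying {\rm(\ref{weights})} and {\rm(\ref{signs})}. Let $N$ be divisible by every prime that divides one of the levels. For each $p\mid N$ fix a sufficiently large $m_p$. Take the vectors of Lemma \ref{principal} if $f_1$ or $f_2$ is a principal series at $p$, and those of Lemma \ref{discrete} otherwise. Let $F\in\pi$ and $f_1^*\otimes f_2^*\in\tau$ have these components at $p\mid N$, spherical components at $p\nmid N$, and the components $v_\infty,u_\infty$ at infinity. Then
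\[
\frac{|P(F,f_1^*\otimes f_2^*)|^2}{\la F,F\ra\la f_1^*,f_1^*\ra\la f_2^*,f_2^*\ra}
=\cL_N\prod_{p\mid N}c_p ,
\]
where $\cL_N$ is given by {\rm(\ref{LN})} and
\[
c_p=\begin{cases}
p^{-6m_p}(1-p^{-2})^{-2}&\text{if $f_1$ or $f_2$ is a principal series at $p$},\\[4pt]
\dfrac1{d(\sigma_p)}\Bigl(\dfrac{2p-2}{3p-1}\Bigr)^{j_p}&\text{otherwise}.
\end{cases}
\]
Here $j_p$ is the number of indices $i$ for which $f_i$ is special at $p$. In particular, this period vanishes if and only if $L(\frac12,h_1\times f_1\times f_2)L(\frac12,h_2\times f_1\times f_2)=0$.
\end{theorem}

\begin{proof}
Insert Lemmas \ref{principal} and \ref{discrete} into Proposition \ref{GIprop}. The omitted Euler factors are finite and nonzero at $\frac12$, because the local components are tempered.
\end{proof}

\begin{remark}
a) Conditions (\ref{weights}) and (\ref{signs}) exclude no nonzero period of a holomorphic Yoshida lifting. The first is necessary by the proof of Lemma \ref{arch}. By the local Gross--Prasad conjecture, a lifting from a definite algebra can have a nonzero period only if both root numbers equal the Hasse invariant of the algebra at every prime. This forces the second condition and our choice of $D$.

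b) The construction is local. At a prime dividing all four levels exactly once, our vectors differ from those of \cite{BFS}, and one is free to keep theirs. For a common square free level, that choice leads back to \cite[Corollary 2.6]{BFS}.
\end{remark}

\section{Periods in the least possible level}

We fix $p$ again. Now $m\ge1$ is any integer with
\begin{equation}\label{admissible}
\pi^K\ne0,\qquad\sigma^{K'}\ne0 .
\end{equation}
Put $\Pi=\pi\otimes\bar\sigma$, and let $e_z$ be the average over $U_z\times(U_z\cap H)$. These projections satisfy (\ref{relations}). For a cell $C$ let $\ell_C\in e_C\Pi$ be the vector with $\ell(e_Cw)=\la w,\ell_C\ra$ for all $w$. Then $\ell_{gC}=g\ell_C$ for $g\in H$, and $\|\ell_C\|^2$ is the sum of $|\ell(w)|^2$ over an orthonormal basis of $e_C\Pi$.

The first lemma combines a Cartan decomposition as in \cite{KMS} with the wavefront argument of \cite[Section 5]{SV}. We give a direct proof, valid for every $p$.

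\begin{lemma}\label{nonzero}
The form $\ell$ does not vanish on $\pi^K\otimes\bar\sigma^{K'}$.
\end{lemma}

\begin{proof}
The translates of this space under $G\times H$ span $\Pi$. So $\ell(w)\neq0$ for some $w$ fixed by $gKg^{-1}\times g'K'g'^{-1}$, with $g\in G$ and $g'\in H$. We may translate $w,g,g'$ simultaneously by elements of $H$.

Write $V=W\oplus W$ with the form $(a,a')-(b,b')$, so that the standard lattice is $\Lambda_0=M_0\oplus M_0$. The group $gKg^{-1}$ consists of the elements acting trivially on $\Lambda/p^m\Lambda$, where $\Lambda=g\Lambda_0$. The group $g'K'g'^{-1}$ is attached in the same way to two vertices $a_1,a_2$ of the tree of $W$.

We may assume that $\Lambda$ is self-dual. Let $M_i$ be its projection to $V_i$. Then $\Lambda\cap V_i$ is the dual of $M_i$, hence equal to $p^{n_i}M_i$ with $n_i\ge0$. The lattice $\Lambda$ is the preimage of the graph of an isomorphism $M_1/p^{n_1}M_1\to M_2/p^{n_2}M_2$. So $n_1=n_2=n$. This isomorphism preserves the forms modulo $\Z_p$, so it lifts to an element of $\SL(W)$ taking $M_1$ to $M_2$. Thus we may assume
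\[
\Lambda=\{(a,b)\in M\oplus M: a\equiv b\bmod p^nM\}.
\]

Let $o$ be the median of the three vertices $[M],a_1,a_2$, and let $r$ be its distance from $[M]$. The elements $(1,k)$ with $k\in\SL(M)$ and $k\equiv1\bmod p^n$ preserve $\Lambda$. If $r>n$, one of them moves the vertex at distance $n+1$ from $[M]$ on the path to $o$, and after applying it we have $r=n$. So we may assume $r\le n$. Acting by the diagonal $\GL(W)$, we may also assume $o=[M_0]$.

Extend the paths from $o$ to $[M],a_1,a_2$ to rays leaving $o$ in three different directions. Their ends are lines $L_0,L_1,L_2\subset W$ that are distinct modulo $p$. For a basis $\xi,\eta$ of $M_0$ with $\xi\in L_0$ we have, up to scaling, $M=\Z_p\xi+p^r\Z_p\eta$. The vectors
\[
(\xi,\xi),\quad(\eta,\eta),\quad(\xi,0),\quad(\eta,0)
\]
form a basis of $\Lambda_0$, and their multiples by $1,p^r,p^n,p^{n+r}$ form a basis of $\Lambda$. Let $B\subset G$ be the stabilizer of the line through $(\xi,\xi)$ and of the diagonal $\Delta\subset W\oplus W$. It is upper triangular in this basis. Since $0\le r\le n\le n+r$, we get $K\cap B\subset gKg^{-1}$. Likewise $K\cap B'\subset g'K'g'^{-1}$, where $B'\subset H$ is the stabilizer of $L_1\subset V_1$ and $L_2\subset V_2$.

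We claim that $K=(K\cap B')(K\cap B)$. For $k\in K$, the Lagrangian $k\Delta$ is the graph of some $\varphi\in\SL(M_0)$ with $\varphi\equiv1\bmod p^m$. Write $k(\xi,\xi)=(\xi^*,\varphi\xi^*)$. The lines $\Q_p\xi^*,L_1,\varphi^{-1}L_2$ are congruent modulo $p^m$ to $L_0,L_1,L_2$, which are distinct modulo $p$. So some $b\in\GL(M_0)$ with $b\equiv1\bmod p^m$ maps the second triple to the first. Then $(b,\varphi b)\in K\cap B'$ and $(b,\varphi b)^{-1}k\in B$, as claimed.

Given $(k,k')\in K\times K'$, write $k'^{-1}k=b'^{-1}b$ with $b\in K\cap B$ and $b'\in K\cap B'$. Then $(k,k')=(tb,tb')$ with $t=k'b'^{-1}\in H$, so $\ell((k,k')w)=\ell(w)$. Averaging gives $\ell(e_{(0,0)}w)=\ell(w)\neq0$.
\end{proof}

The unit square is a fundamental domain for $H_1\times H_2$ in $\cB$. The group $H$ acts on it through the half turn, which is induced by an element $\rho\in H$. So there are six $H$-orbits of cells. The table gives a point of a representative $C_j$ and the number $\lambda_j=(-1)^{\dim C_j}/\mathrm{vol}(H_{C_j}/Z)$, where $H_{C_j}$ is the stabilizer.
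\[
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\\hline
\text{point}&(0,0)&(1,0)&(\frac12,0)&(1,\frac12)&(\frac12,\frac12)&(\frac23,\frac13)\\[2pt]
\lambda_j&1&1&-(p+1)&-(p+1)&-\frac12(p+1)^2&(p+1)^2
\end{array}
\]
The groups $U_{C_j}$ can be read off from (\ref{entries}). We write $e_j,\ell_j$ for $e_{C_j},\ell_{C_j}$ and put $n_j=\|\ell_j\|^2$.

\begin{lemma}\label{six}
One has $\sum_{j=1}^6\lambda_jn_j=1$.
\end{lemma}

\begin{proof}
Choose $w\in e_1\Pi$ with $\ell(w)\ne0$. Summing orbit by orbit and using (\ref{alpha}), we get
\[
\sum_{C\subset\cB}(-1)^{\dim C}\ell(e_Cw)
=\sum_j\lambda_j\int_{H/Z}\la w,g\ell_j\ra\,dg
=\ell(w)\sum_j\lambda_jn_j .
\]
The series converges absolutely because the integrals do. Grouping its terms as in Lemma \ref{cancel} shows that it equals $\ell(w)$.
\end{proof}

This identity alone does not give $n_1\ge1$, since $\lambda_2$ and $\lambda_6$ are positive. To control those terms we use positivity on $H_1$. The argument follows He \cite{He}.

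\begin{lemma}\label{positive}
The integral $\beta(w,w')=\int_{H_1}\la gw,w'\ra\,dg$, with $\SL_2(\Z_p)$ of volume $1$, converges absolutely and is positive semidefinite on $\Pi$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the Harish-Chandra function of $H_1$. By (\ref{decay}), the product of $\Xi$ with a coefficient of $\pi$ is integrable on $H_1$. Since $\sigma|_{H_1}$ is tempered, this gives the convergence.

Let $w=\sum v_i\otimes\bar u_i$. By weak containment in the regular representation, the matrix of functions $\la gu_i,u_j\ra$ is a pointwise limit of finite sums of matrices $\la g\phi_i,\phi_j\ra$ with $\phi_i\in C_c(H_1)$. We may take the $\phi_i$ left invariant under a fixed compact open subgroup fixing the $u_i$. The approximants are then bounded by a fixed multiple of $\Xi$ \cite[Theorem 2]{CHH}. Moreover
\[
\sum_{i,j}\int_{H_1}\la gv_i,v_j\ra\overline{\la g\phi_i,\phi_j\ra}\,dg
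=\Bigl\|\sum_i\int_{H_1}\overline{\phi_i(g)}\,g^{-1}v_i\,dg\Bigr\|^2\ge0 .
\]
Dominated convergence gives $\beta(w,w)\ge0$.
\end{proof}

\begin{proposition}\label{sharp}
Under {\rm(\ref{admissible})} one has $n_1\ge1$. Equality holds if $m=1$ and $\sigma$ is compactly induced from a representation of $ZH(\Z_p)$ inflated from a cuspidal representation of $H(\mathbf F_p)$.
\end{proposition}

\begin{proof}
At the odd vertex $C_2$ there are $p+1$ horizontal edges (in the direction of $\cT_1$), $p+1$ vertical edges, and no others. A horizontal edge $C$ and a vertical edge $C'$ at $C_2$ span a triangle $T$. A segment from $C$ to $C'$ passes through $T$, so (\ref{relations}) gives
\begin{equation}\label{commute}
e_Ce_{C'}=e_{C'}e_C=e_T .
\end{equation}
On $e_2\Pi$ let $A$ and $A'$ be the sums of the $e_C$ over the horizontal and the vertical edges at $C_2$, respectively. Let $Q$ and $Q'$ be the orthogonal projections onto their kernels. These four operators commute with each other and with $H_{C_2}$.

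\emph{Step 1: on $H_{C_2}$-fixed vectors, $A\ge1-Q$ and $A'\ge1-Q'$.}
Let $\Gamma$ be the stabilizer of $C_2$ in $H_1$. For a horizontal edge $C$ at $C_2$ put $N_C=U_C\cap H_1\subset\Gamma$. The bounds (\ref{entries}) for $C_2$ and $C_3$ differ in a single entry, which belongs to a root group of $H_1$. Hence $U_C=N_CU_{C_2}$, and likewise after intersecting with $H$. So $e_C$ acts on $e_2\Pi$ as the average over $N_C\times N_C$.

Decompose both tensor factors of $e_2\Pi$ into irreducible $\Gamma$-modules. A summand of $e_2\Pi$ has diagonal invariants only if it is of the form $\varrho\otimes\bar\varrho$. The invariants then form a line, on which $A$ has the eigenvalue
\[
(p+1)\dim\varrho^{N_C}/\dim\varrho .
\]
If this is nonzero, the $p+1$ conjugate spaces $\varrho^{N_C}$ span $\varrho$, so it is at least $1$. The argument for $A'$ is the same, with $H_2$ and $C_4$.

\emph{Step 2: the number $E=2n_4+(p+1)n_5-2(p+1)n_6$ is at least $2\|e_4Q\ell_2\|^2$.}
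Consider the tree $\Sigma=\cT_1\times\{\frac12\}$. Its $H_1$-orbits of cells are represented by the points $s_1=0,\frac12,1$ and the two intervals between them. Let $w_0$ be the sum of the vectors $(-1)^{\dim C}\ell_C/\mathrm{vol}(H_{1,C})$ over these five cells of $\Sigma$. Then $\ell(w_0)=E$. As in Lemma \ref{six}, Lemma \ref{cancel} for $\Sigma$ gives
\[
\beta(w,w_0)=\ell(w)\qquad\text{for }w\in\textstyle\sum_{z\in\Sigma}e_z\Pi .
\]

Put $w_1=e_4Q\ell_2$ and $z_1=(1,\frac12)$. By (\ref{commute}), $e_4Q$ is an orthogonal projection, so $\ell(w_1)=\|w_1\|^2$. Also by (\ref{commute}), $e_Tw_1=0$ for each triangle $T$ adjacent to $C_4$. Hence $e_zw_1=0$ for all $z\neq z_1$ in $\Sigma$. The stabilizer of $z_1$ in $H_1$ has volume $1$ and fixes $w_1$, so $\beta(w_1,w_1)=\|w_1\|^2$.

The same holds for $w_2=\rho w_1$ and the point $(0,\frac12)$. This point is not in the $H_1$-orbit of $z_1$, so $\beta(w_1,w_2)=0$. By Lemma \ref{positive},
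\[
0\le\beta(w_0-w_1-w_2,\ w_0-w_1-w_2)=E-2\|w_1\|^2 .
\]

\emph{Step 3: the vector $w=Q'Q\ell_2$ is zero.}
It is killed by $e_C$ for every edge $C$ at $C_2$, hence by $e_z$ for every point $z\ne C_2$. So it is orthogonal to all $H$-translates of $\ell_1$, and (\ref{alpha}) gives
\[
0=\alpha(w,\ell_1)=\ell(w)\,n_1=\|w\|^2n_1 .
\]
By Lemma \ref{nonzero}, $n_1\neq0$.

We now combine the steps. By transitivity on the edges,
\[
(p+1)n_3=\la A\ell_2,\ell_2\ra,\qquad (p+1)\|e_4Q\ell_2\|^2=\la A'Q\ell_2,Q\ell_2\ra .
\]
Lemma \ref{six} therefore gives
\begin{align*}
1&=n_1+n_2-(p+1)n_3-\tfrac12(p+1)E\\
&\le n_1+\|\ell_2\|^2-\la A\ell_2,\ell_2\ra-\la A'Q\ell_2,Q\ell_2\ra\\
&\le n_1+\|Q'Q\ell_2\|^2=n_1 .
\end{align*}

In the compactly induced case, the inducing space is killed by the average over $U_C\cap H$ for every edge $C$ at $(0,0)$. By (\ref{relations}) it is killed by the average over $U_z\cap H$ for all $z\neq(0,0)$. Its translates span $\sigma$, so $e_z\Pi=0$ unless $z$ is an even vertex. Lemma \ref{six} then reads $n_1=1$.
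\end{proof}

Call $N$ \emph{admissible} if it is divisible by every prime dividing one of the four levels and (\ref{admissible}) holds for each $p^m\,\|\,N$. Without (\ref{admissible}) there is no nonzero period in level $N$.

For a compact open subgroup $U\subset G(\A_f)$ put
\[
S(U)=\sum_{F,f}|P(F,f)|^2 .
\]
Here $F$ and $f$ run through orthonormal bases of the forms in $\pi^U$ and $\tau^{U\cap H}$ with archimedean components $v_\infty$ and $u_\infty$. For a family $\mathbf j=(j(p))_{p\mid N}$ with $1\le j(p)\le6$, put
\[
U_{\mathbf j}(N)=\prod_{p^m\|N}U_{C_{j(p)}}\times\prod_{p\nmid N}G(\Z_p),\qquad
\lambda(\mathbf j)=\prod_{p\mid N}\lambda_{j(p)} .
\]

\begin{theorem}\label{minimal}
Let $h_1,h_2,f_1,f_2$ be as in Theorem \ref{main}. For every admissible $N$ one has
\[
\sum_{\mathbf j}\lambda(\mathbf j)\,S(U_{\mathbf j}(N))=\cL_N
\qquad\text{and}\qquad S(K(N))\ge\cL_N .
\]
In particular, $L(\frac12,h_1\times f_1\times f_2)L(\frac12,h_2\times f_1\times f_2)\ne0$ if and only if some Yoshida lifting in $\pi$ of principal level $N$ has a nonzero period against a form in $\tau$ fixed by $K(N)\cap H$.
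\end{theorem}

\begin{proof}
By Proposition \ref{GIprop}, $S(U_{\mathbf j}(N))$ is $\cL_N$ times the product over $p\mid N$ of the local numbers $n_{j(p)}$. We have $\cL_N\ge0$ by Theorem \ref{main}. Now apply Lemma \ref{six} and Proposition \ref{sharp}.
\end{proof}

\begin{remark}
a) The condition on $\sigma_p$ in (\ref{admissible}) holds whenever the levels of $f_1,f_2$ divide $N$. Indeed, the product of the two new vectors and its translate by $(\diag(p,1),1)$ are then both fixed by $K'$. The elements $(\diag(a,1),1)$ with $a\in\Z_p^\times\cup p\Z_p^\times$ carry any summand of $\tau_p|_H$ to all the others, and those with $a\in\Z_p^\times$ normalize $K'$.

b) The equality case of Proposition \ref{sharp} occurs for every $p$. Let $\pi_p$ be an irreducible unramified tempered principal series, so that $\pi_p^K$ for $m=1$ is the space of functions on the flag variety over $\mathbf F_p$. As an $H(\mathbf F_p)$-module it contains the functions on the orbit of the Lagrangian $\Delta$, whose stabilizer is the diagonal $\GL_2(\mathbf F_p)$. Hence it contains a constituent of $\varrho\otimes\bar\varrho$ for each cuspidal representation $\varrho$ of $\GL_2(\mathbf F_p)$. The supercuspidal representation induced from this constituent is a direct summand of $\pi_p|_H$.

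c) The local arguments use only that $\pi_p$ is tempered and satisfies (\ref{multone}), and in Lemma \ref{principal} that it is generic. They therefore make the Ichino--Ikeda formula explicit in the same way for any other tempered Siegel eigenform for which that formula is available.
\end{remark}

\end{document}
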